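\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Log canonical rings of fourfolds]
{A short proof that log canonical rings of fourfolds are finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\SB}{\mathbf B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cla}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem that the relative log canonical
ring of a log canonical fourfold is finitely generated. We enlarge the
boundary until the log canonical divisor is ample, and then decrease it by a
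minimal model program in which the divisor stays semi-ample at every step.
The injectivity theorem of Koll\'ar takes the place of the base point free
theorem for nef and abundant divisors, and of the canonical bundle formula
behind it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this paper is to simplify the proof of the following theorem
of Fujino (see \cite[Theorem 1.1]{fujino-fg}). As in the original proof, the
minimal model theory of threefolds is taken as known.

\begin{thm}[Finite generation for fourfolds]\label{main}
Let $X$ be a smooth fourfold, $B$ a boundary $\Q$-divisor on $X$ with simple
normal crossing support, and $\pi:X\to Z$ a proper morphism onto a variety
$Z$. Then the $\cO_Z$-algebra
$$
R(X/Z,K_X+B)=\bigoplus_{m\geq 0}\pi_*\cO_X(\lfloor m(K_X+B)\rfloor)
$$
is finitely generated.
\end{thm}

A log resolution turns this into a statement on singular pairs (see Remark
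\ref{rem-easy}).

\begin{thm}\label{main2}
The conclusion of Theorem \ref{main} holds for every four-dimensional log
canonical pair $(X,B)$, where $B$ is an effective $\Q$-divisor, and every
proper surjective morphism $\pi:X\to Z$.
\end{thm}

The proof in \cite{fujino-fg} has two parts. First, a log minimal model is
obtained from \cite{birkar}. Second, its log canonical divisor is shown to be
semi-ample, which is Fukuda's theorem (see \cite{fukuda}). The second part
combines the abundance theorem for semi log canonical threefolds with the base
point free theorem for nef and abundant divisors in
\cite[Theorem 1.1]{fujino-bpf}. The latter rests on Ambro's canonical bundle
formula and on a version of the X-method for b-divisors with a saturation
condition. The later proof of Fujino and Gongyo follows the same plan (see
\cite[Lemma 3.5 and Corollary 1.4]{fg-ring}). The recent preprints
\cite{openai} and \cite{hjl} construct good minimal models in every dimension.
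They solve a much harder problem, and we do not use them.

Here the two parts are carried out together, and this shortens both. Write
$K_X+B\sim_\Q M\geq 0$. We raise the coefficients of the boundary along $M$ to
one, add an ample divisor, and return to $B$ by minimal model programs with
scaling. Suppose that the log canonical divisor is semi-ample at one nef
threshold. At the next threshold it is then the sum of a semi-ample divisor
and an effective divisor supported on the reduced boundary, so its stable base
locus is \emph{contained in} the reduced boundary. On the other hand,
threefold abundance and Koll\'ar's injectivity theorem show that this locus is
\emph{disjoint from} the reduced boundary. Hence it is empty, and we can
continue.

The results that we quote are stated in Section \ref{sec2}. We do not use
\cite{fujino-bpf}, Fukuda's theorem, the existence of four-dimensional log
minimal models, or the finite generation for klt pairs, and we apply no
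canonical bundle formula. Fukuda's theorem for projective pairs comes out as a
consequence (see Corollary \ref{final}). Moreover, the limit argument for
discrepancies and the extraction of divisors in
\cite[Proposition 3.4, Steps 4--6]{birkar} are replaced by an elementary
convexity argument (see Claim \ref{cla1}).

Most of the individual ideas are due to others. The induction in Lemma
\ref{lem-ind} is Birkar's (see \cite[Section 3]{birkar}), and it has its origin
in Shokurov's reduction to pl flips. The choice of $M$ as a mobile part plus a
part in the stable base locus follows \cite[Section 5]{bchm}. Proposition
\ref{prop-a} is due to Kawamata and Fukuda, and we include a proof. Lifting
sections from the reduced boundary by an injectivity theorem, as in
Proposition \ref{prop-b}, is a known technique (cf.~\cite{kemm},
\cite[Proposition 5.12]{fg-rep}, and \cite{gm}). The closest earlier statement
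is \cite[Corollary 1.5]{hx} (see also \cite[Theorem 1.7]{birkar-flip}), which
deduces the semi-ampleness for a dlt pair from that for klt pairs with slightly
\emph{smaller} boundaries. Our contribution is Lemma \ref{lem-key}, where
semi-ampleness is passed down from \emph{larger} boundaries. This is why we can
start from an ample divisor and need no separate theorem for the klt case.

All varieties are defined over $\mathbb C$, and all divisors have rational
coefficients. Our terminology is that of \cite{km}.

\section{Preliminaries}\label{sec2}

This section fixes some notation and states the results that we quote.

\begin{defn}[Stable base locus, numerical dimension]
Let $D$ be a $\Q$-Cartier $\Q$-divisor on a normal projective variety $X$. The
\emph{stable base locus} $\SB(D)$ is the intersection of the supports of all
effective $\Q$-divisors which are $\Q$-linearly equivalent to $D$. It equals
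$\Bs|mD|$ for sufficiently divisible $m$, so it is empty exactly when $D$ is
semi-ample.

If $D$ is nef, then $\nu(X,D)$ is the largest $e$ with
$D^e\cdot P^{\dim X-e}>0$, where $P$ is an ample divisor. It is at least the
Iitaka dimension $\kappa(X,D)$.
\end{defn}

We call $(X,\Delta)$ \emph{log smooth} if $X$ is smooth and $\Delta$ is a
boundary with simple normal crossing support. A \emph{birational contraction}
is a birational map of normal projective varieties whose inverse contracts no
divisor. Pushing forward by such a map preserves $\Q$-linear equivalence and
does not decrease the Iitaka dimension. Canonical divisors on birational
varieties are always defined by the same rational form.

\begin{defn}[Good contractions, semi-ample models]\label{def-model}
Let $(X,\Delta)$ be a projective lc pair and $\phi:X\dashrightarrow Y$ a
birational contraction. Put $\Delta_Y=\phi_*\Delta$. We call $\phi$ a
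\emph{good contraction} of $(X,\Delta)$ if
\begin{itemize}
\item[(1)] $(Y,\Delta_Y)$ is $\Q$-factorial and dlt, and
\item[(2)] $K_Y+\Delta_Y$ is semi-ample.
\end{itemize}
We call it a \emph{semi-ample model} if, in addition,
\begin{itemize}
\item[(3)] $p^*(K_X+\Delta)-q^*(K_Y+\Delta_Y)$ is effective and
$q$-exceptional, where $p:U\to X$, $q:U\to Y$ is a common resolution.
\end{itemize}
\end{defn}

\begin{rem}\label{rem-easy}
Let $g:X'\to X$ be a log resolution of an lc pair $(X,\Delta)$, and let
$\Delta'$ be the sum of $g_*^{-1}\Delta$ and the reduced exceptional divisor.
Then
\begin{equation}\label{eq-res}
K_{X'}+\Delta'=g^*(K_X+\Delta)+E',
\end{equation}
where $E'$ is effective and $g$-exceptional. So the log canonical rings of the
two pairs have a common Veronese subring. A graded domain $R$ with Noetherian
$R_0$ is finitely generated over $R_0$ if and only if a Veronese subring
$R^{(d)}$ is. (Multiplication by a suitable homogeneous element embeds each
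module $\bigoplus_k R_{kd+i}$ in $R^{(d)}$.) Thus Theorem \ref{main} implies
Theorem \ref{main2}, and only sufficiently divisible degrees matter.
\end{rem}

We use the cone and contraction theorems, the negativity lemma, and the basic
properties of dlt pairs as they appear in \cite{km}. Recall also that, for a
dlt pair $(X,\Delta)$, a nonempty intersection of $r$ distinct components of
$\lfloor\Delta\rfloor$ has pure codimension $r$ (see
\cite[Theorem 4.16]{kollar-sing}). Besides these, we need four theorems.

\begin{thm}[Threefolds]\label{thm-three}
\leavevmode
\begin{itemize}
\item[(1)] A projective log smooth pair $(X,\Delta)$ with $\dim X\leq 3$ and
$\kappa(X,K_X+\Delta)\geq 0$ has a semi-ample model
{\em(see \cite{fafa} and \cite{kemm})}.
\item[(2)] If $(S,\Delta_S)$ is a projective semi log canonical threefold and
$K_S+\Delta_S$ is nef, then $K_S+\Delta_S$ is semi-ample
{\em(see \cite[Theorem 0.1]{fujino-slc})}.
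\end{itemize}
\end{thm}

\begin{thm}[Extremal rays, pl flips, special termination]\label{thm-mmp}
Let $(X,\Delta)$ be a projective $\Q$-factorial dlt fourfold.
\begin{itemize}
\item[(1)] Suppose that $C\geq 0$, that $(X,\Delta+C)$ is lc, and that
$K_X+\Delta+C$ is nef but $K_X+\Delta$ is not. Let $s>0$ be the least number
for which $K_X+\Delta+sC$ is nef. Then $(K_X+\Delta+sC)\cdot R=0$ for some
$(K_X+\Delta)$-negative extremal ray $R$. In particular, $s$ is rational
{\em(see \cite[Lemma 3.1]{birkar})}.
\item[(2)] If a $(K_X+\Delta)$-negative extremal ray has a small contraction
and is negative on a component of $\lfloor\Delta\rfloor$, then its flip exists
{\em(see \cite{shokurov} and \cite{hm})}.
\item[(3)] In any sequence of $(K_X+\Delta)$-flips, only finitely many flipping
loci meet the transform of $\lfloor\Delta\rfloor$
{\em(see \cite[Theorem 4.2.1]{fujino-st})}.
\end{itemize}
\end{thm}

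The next theorem is a general fact on nef divisors, which does not involve the
canonical class.

\begin{thm}[{see \cite[Proposition 2.1]{kawamata} and
\cite[Proposition 6-1-3]{kmm}}]\label{thm-nef}
Let $D$ be a nef $\Q$-divisor on a smooth projective variety $X$ with
$\kappa(X,D)=\nu(X,D)$. Then there are smooth projective varieties $W$ and $V$,
a birational morphism $\mu:W\to X$, a surjective morphism $f:W\to V$, and a nef
and big $\Q$-divisor $H$ on $V$ such that $\mu^*D\sim_\Q f^*H$.
\end{thm}

\begin{thm}[{Injectivity theorem, see
\cite[Theorem 10.13]{kollar-shaf}}]\label{thm-inj}
Let $f:W\to V$ be a surjective morphism of smooth projective varieties. Let $N$
be a Cartier divisor on $W$ with $N\sim_\Q K_W+\Theta+f^*H$, where $(W,\Theta)$
is log smooth, $\lfloor\Theta\rfloor=0$, and $H$ is a nef and big $\Q$-divisor.
If $T$ is an effective Cartier divisor with $f(\Supp T)\neq V$, then the
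natural map
$$
H^1(W,\cO_W(N))\to H^1(W,\cO_W(N+T))
$$
is injective.
\end{thm}

\section{Log canonical ring}\label{sec3}

We will deduce Theorem \ref{main} from the following absolute statement.

\begin{thm}[Semi-ample models of fourfolds]\label{thm-model}
Every projective log smooth fourfold $(X,\Delta)$ with
$\kappa(X,K_X+\Delta)\geq 1$ has a semi-ample model.
\end{thm}

We begin with two propositions on nef log canonical divisors.

\begin{prop}[{cf.~\cite[Theorem 7.3]{kawamata} and
\cite[Proposition 3.1]{fukuda}}]\label{prop-a}
Let $(X,\Delta)$ be a projective lc fourfold such that $L=K_X+\Delta$ is nef
and $\kappa(X,L)\geq 1$. Then there are a projective log resolution
$\mu:W\to X$ of $(X,\Delta)$, a morphism $f$ from $W$ onto a smooth projective
variety $V$, and a nef and big $\Q$-divisor $H$ on $V$ such that
$\mu^*L\sim_\Q f^*H$.
\end{prop}

\begin{proof}
Take a log resolution $g:X'\to X$ on which the Iitaka fibration of $L$ is a
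morphism $h:X'\to V'$, and an effective $\Q$-divisor $D\sim_\Q g^*L$. Put
$d=\dim V'=\kappa(X,L)$. It suffices to show that $\nu(X',D)\leq d$, since we
can then apply Theorem \ref{thm-nef} and blow up $W$ further. We may assume
that $d\leq 3$.

By \eqref{eq-res}, $h$ is also the Iitaka fibration of $K_{X'}+\Delta'$. So a
very general fiber $\Phi$ satisfies $\kappa(\Phi,K_\Phi+\Delta'|_\Phi)=0$ (see
\cite[Theorem 2.1.33]{lazarsfeld}). Since $\dim\Phi\leq 3$, the pair
$(\Phi,\Delta'|_\Phi)$ has a semi-ample model $\Phi\dashrightarrow\Psi$, on
which the log canonical divisor is $\Q$-linearly trivial. Let $p:U\to\Phi$,
$q:U\to\Psi$ be a common resolution. Then the effective divisor
$$
p^*((D+E')|_\Phi)\sim_\Q p^*(K_\Phi+\Delta'|_\Phi)
$$
is $\Q$-linearly equivalent to an effective $q$-exceptional divisor. The two
are equal because their Iitaka dimension is zero. Hence $p^*(D|_\Phi)$ is
effective, $q$-exceptional, and nef, and it vanishes by the negativity lemma.

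Thus $\Supp D$ does not dominate $V'$, and $D\leq h^*A$ for some ample divisor
$A$ on $V'$. Let $P$ be an ample divisor on $X'$. Since $D$ and $h^*A$ are nef,
we get
$$
D^{d+1}\cdot P^{3-d}\leq (h^*A)^{d+1}\cdot P^{3-d}=0,
$$
that is, $\nu(X',D)\leq d$.
\end{proof}

\begin{prop}\label{prop-b}
Let $(X,\Delta)$ be a projective $\Q$-factorial dlt fourfold such that
$L=K_X+\Delta$ is nef and $\kappa(X,L)\geq 1$. Then
$\SB(L)\cap\lfloor\Delta\rfloor=\emptyset$.
\end{prop}

\begin{proof}
We may assume that $S=\lfloor\Delta\rfloor\neq 0$. By adjunction,
$L|_S=K_S+\Delta_S$, where $(S,\Delta_S)$ is semi log canonical. So $L|_S$ is
semi-ample by Theorem \ref{thm-three} (2). Take $\mu$, $f$, and $H$ as in
Proposition \ref{prop-a}, and write
$$
K_W+\Delta_W=\mu^*L,\qquad \lfloor\Delta_W\rfloor=T-E,
$$
where $T$ and $E$ are effective and have no common components. Then $E$ is
$\mu$-exceptional and $T$ is reduced. We have $\mu(T)=S$ because $(X,\Delta)$
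is klt outside $S$.

Suppose first that a component $T_0$ of $T$ dominates $V$. Since
$\mu(T_0)\subset S$, the divisor $(f|_{T_0})^*H\sim_\Q(\mu^*L)|_{T_0}$ is
semi-ample. Semi-ampleness descends along a surjective morphism of normal
projective varieties, as one sees by taking the Stein factorization and norms
of sections. Hence $H$ is semi-ample, and so is $L$.

Suppose next that $f(T)\neq V$. Choose $m\geq 2$ such that $mL$ is Cartier and
$\cO_S(mL)$ is globally generated. Since
$$
m\mu^*L+E-T\sim_\Q K_W+\{\Delta_W\}+(m-1)f^*H,
$$
Theorem \ref{thm-inj} shows that the restriction map
$$
H^0(W,\cO_W(m\mu^*L+E))\to H^0(T,\cO_T(m\mu^*L+E))
$$
is surjective. Let $e$ be the canonical section of $\cO_W(E)$, and let
$\sigma\in H^0(S,\cO_S(mL))$. The section $e|_T\cdot(\mu|_T)^*\sigma$ extends
to $W$. As $E$ is exceptional, the extension has the form $e\cdot\mu^*\tau$
with $\tau\in H^0(X,\cO_X(mL))$. Now $e$ does not vanish identically on any
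component of $T$, and $T\to S$ is a surjection of reduced schemes. Therefore
$\tau|_S=\sigma$. It follows that $\Bs|mL|\cap S=\emptyset$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lem}\label{lem-key}
Let $(X,\Delta+C)$ be a projective $\Q$-factorial dlt fourfold with
$\Delta,C\geq 0$. Assume that $K_X+\Delta+C$ is semi-ample, that
$\kappa(X,K_X+\Delta)\geq 1$, and that
$$
K_X+\Delta\sim_\Q cC+G,
$$
where $c\in\Q_{\geq 0}$, $G\geq 0$, and $\Supp G\subset\lfloor\Delta\rfloor$.
Then $(X,\Delta)$ has a good contraction which contracts no divisors other
than components of $G$.
\end{lem}

\begin{proof}
Put $L_u=K_X+\Delta+uC\sim_\Q(c+u)C+G$. For rational numbers $s$ and $t$, we
have
\begin{equation}\label{eq-key}
(c+t)L_s\sim_\Q (c+s)L_t+(t-s)G.
\end{equation}
We run the $L_0$-minimal model program with scaling of $C$, and keep the same
letters for the divisors on each model. The relation \eqref{eq-key}, the
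inclusion $\Supp G\subset\lfloor\Delta\rfloor$, and the inequality
$\kappa(X,L_0)\geq 1$ are preserved by birational contractions. Each model will
come with a rational number $t>0$ such that
\begin{itemize}
\item[$(*)_t$] $L_t$ is semi-ample, and $(X,\Delta+uC)$ is $\Q$-factorial and
dlt for all rational $u\in[0,t)$.
\end{itemize}
At the beginning, $(*)_1$ holds.

Assume $(*)_t$. Then $(X,\Delta+tC)$ is lc. Let $s$ be the least number in
$[0,t]$ such that $L_s$ is nef. It is rational by Theorem \ref{thm-mmp} (1). We
claim that $L_s$ is semi-ample. This is clear if $s=t$. If $s<t$, then
\eqref{eq-key} gives
$$
\SB(L_s)\subset\Supp G\subset\lfloor\Delta+sC\rfloor,
$$
while Proposition \ref{prop-b}, applied to $(X,\Delta+sC)$, gives
$$
\SB(L_s)\cap\lfloor\Delta+sC\rfloor=\emptyset.
$$
So $\SB(L_s)=\emptyset$, as claimed. If $s=0$, we stop.

If $s>0$, we take an extremal ray $R$ with $L_0\cdot R<0$ and $L_s\cdot R=0$.
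Since $(c+s)L_0\sim_\Q cL_s+sG$, some component $S$ of $G$ satisfies
$S\cdot R<0$. Every curve in $R$ lies in $S\subset\lfloor\Delta\rfloor$. Hence
the contraction of $R$ either is divisorial with exceptional divisor $S$, or is
small and has a flip by Theorem \ref{thm-mmp} (2). We perform this step. The
divisor $L_s$ is pulled back from the target of the contraction, so it remains
semi-ample. For $0\leq u<s$ the step is $L_u$-negative, so $(X,\Delta+uC)$
remains $\Q$-factorial and dlt (see \cite[3.36, 3.37, and 3.44]{km}). Thus the
new model satisfies $(*)_s$, and we repeat the procedure.

Divisorial contractions lower the Picard number, and all the flipping loci lie
in $\lfloor\Delta\rfloor$. By Theorem \ref{thm-mmp} (3), the procedure stops.
On the last model, $(X,\Delta)$ is $\Q$-factorial and dlt, and $L_0$ is
semi-ample.
\end{proof}

\begin{lem}[{cf.~\cite[Section 3]{birkar}}]\label{lem-ind}
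Let $(X,\Delta)$ be a projective log smooth fourfold with
$\kappa(X,K_X+\Delta)\geq 1$. Assume that $K_X+\Delta\sim_\Q M\geq 0$ and that
$\Delta+M$ has simple normal crossing support. Then $(X,\Delta)$ has a good
contraction which contracts no divisors other than components of $M$.
\end{lem}

\begin{proof}
Write $M=M_1+G$, where $G$ is the part of $M$ supported on
$\lfloor\Delta\rfloor$. We use induction on the number of components of $M_1$.

If $M_1=0$, let $C$ be a general member of a very ample linear system such that
$K_X+\Delta+C$ is ample, and apply Lemma \ref{lem-key} with $c=0$.

If $M_1\neq 0$, let $\alpha>0$ be the largest number such that
$\Delta+\alpha M_1$ is a boundary, and put $C=\alpha M_1$. The divisor
$M+C\sim_\Q K_X+\Delta+C$ has the same support as $M$, and
$\lfloor\Delta+C\rfloor$ contains a component of $M_1$. By induction,
$(X,\Delta+C)$ has a good contraction $\psi:X\dashrightarrow Y$ which contracts
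only components of $M$. We have
$$
K_Y+\psi_*\Delta\sim_\Q\alpha^{-1}\psi_*C+\psi_*G.
$$
So Lemma \ref{lem-key} applies to $(Y,\psi_*\Delta+\psi_*C)$, and we compose
$\psi$ with the resulting contraction.
\end{proof}

To obtain condition (3) of Definition \ref{def-model}, we only have to choose
$M$ well.

\begin{proof}[Proof of Theorem \ref{thm-model}]
Put $L=K_X+\Delta$, and take $m>0$ such that $mL$ is Cartier and
$\Bs|mL|=\SB(L)$. Let $g:X'\to X$ be a log resolution of $(X,\Delta)$ and of
$|mL|$ which is an isomorphism outside $\SB(L)$. We write
$$
g^*|mL|=|A|+F,\qquad L'=K_{X'}+\Delta'=g^*L+E'
$$
as in \eqref{eq-res}, where $F$ is the fixed part and $A$ is a general member
of the free part. The set $\Supp F=g^{-1}(\SB(L))$ contains every
$g$-exceptional divisor. Every effective $\Q$-divisor which is $\Q$-linearly
equivalent to $L'$ has the form $g^*D+E'$ with $0\leq D\sim_\Q L$. Hence
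$\Supp F\subset\SB(L')$.

We apply Lemma \ref{lem-ind} to $(X',\Delta')$ and $M=\frac1m(A+F)+E'$. Let
$\psi:X'\dashrightarrow Y$ be the resulting good contraction, and put
$L_Y=\psi_*L'$. The divisor $A$ is smooth and nef, so its components are
disjoint and each of them is nef. A nef prime divisor is not contracted by
$\psi$. Indeed, its pull-back to a common resolution would otherwise be
nonzero, effective, nef, and exceptional over $Y$, contrary to the negativity
lemma. Thus $\psi$ contracts only components of $F$.

\begin{cla}\label{cla1}
If $D\sim_\Q L'$ and $\psi_*D\geq 0$, then $D\geq 0$.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla1}]
Suppose that $D$ is not effective. Its negative part is supported on $F$. Let
$\lambda\in[0,1)$ be the largest number such that $\lambda D+(1-\lambda)M$ is
effective. Then $\lambda$ is rational, and some component of $F$ has
coefficient zero in this divisor. This contradicts $\Supp F\subset\SB(L')$.
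\end{proof}

By Claim \ref{cla1}, for sufficiently divisible $l$ we have
$$
H^0(Y,\cO_Y(lL_Y))=H^0(X',\cO_{X'}(lL'))=H^0(X,\cO_X(lL))
$$
as subspaces of the function field. In particular, every member of $|lL_Y|$
contains $\Supp\psi_*F$. We may assume that $|lL_Y|$ is free, so $\psi_*F=0$.
Thus $\psi$ contracts all the $g$-exceptional divisors, and
$\phi=\psi\circ g^{-1}$ is a good contraction of $(X,\Delta)$.

Let $p:U\to X$, $q:U\to Y$ be a common resolution and $P$ a prime divisor on
$U$. For a general $\sigma\in H^0(Y,\cO_Y(lL_Y))$, the divisor
$\ddiv\sigma+lq^*L_Y$ has coefficient zero along $P$, and $\ddiv\sigma+lp^*L$
is effective. Therefore $p^*L-q^*L_Y\geq 0$. This divisor is $q$-exceptional
because $q_*p^*L=\phi_*L=L_Y$.
\end{proof}

It remains to pass to the relative setting.

\begin{proof}[Proof of Theorem \ref{main}]
The assertion is local on $Z$, so let $Z$ be affine. By Chow's lemma and Remark
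\ref{rem-easy}, we may assume that $X$ is quasi-projective. Choose a projective
closure $\overline Z$ of $Z$ and a projective log smooth compactification
$(\overline X,\overline B)$ of $(X,B)$ which maps to $\overline Z$. As $\pi$ is
proper, $X$ is the inverse image of $Z$. Hence we may assume that $X$ and $Z$
are projective.

There is nothing to prove if $R(X/Z,K_X+B)$ vanishes in positive degrees. If
$Z$ is a point and $\kappa(X,K_X+B)=0$, then a Veronese subring is a polynomial
ring in one variable. We exclude these two cases. Let $H$ be a very ample
divisor on $Z$, with $H=0$ if $Z$ is a point. For $k\gg 0$, the divisor
$K_X+B+(k-1)\pi^*H$ is $\Q$-linearly equivalent to an effective divisor. So we
can fix $k\geq 5$ with $\kappa(X,K_X+B+k\pi^*H)\geq 1$. Take general members
$H_1,\dots,H_k\in|H|$, and put
$$
D_i=\pi^*H_i,\qquad \Delta=B+D_1+\dots+D_k.
$$
The pair $(X,\Delta)$ is log smooth by Bertini's theorem. By Theorem
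\ref{thm-model}, it has a semi-ample model $\phi:X\dashrightarrow Y$.

\begin{cla}\label{cla2}
The map $\pi_Y=\pi\circ\phi^{-1}:Y\dashrightarrow Z$ is a morphism.
\end{cla}

\begin{proof}[Proof of Claim \ref{cla2}]
We may assume that $\dim Z>0$. Since $\dim Z\leq 4$, the sections
$x_1,\dots,x_5$ defining $H_1,\dots,H_5$ have no common zero, and they give a
finite morphism $\rho:Z\to\mathbb P^4$. On the normal variety $Y$, the function
$x_j/x_i$ has divisor $\phi_*D_j-\phi_*D_i$, so it is regular outside
$\phi_*D_i$. The divisors $\phi_*D_1,\dots,\phi_*D_5$ are contained in
$\lfloor\Delta_Y\rfloor$, and no two of them share a component. As
$(Y,\Delta_Y)$ is a dlt fourfold, they have no common point. Hence
$\rho\circ\pi_Y$ is a morphism. The closure of the graph of $\pi_Y$ lies in
$Y\times_{\mathbb P^4}Z$. It is therefore finite and birational over $Y$, and
so it is isomorphic to $Y$.
\end{proof}

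By Claim \ref{cla2} and Definition \ref{def-model} (3), for sufficiently
divisible $l$ we have
$$
\bigoplus_{m\geq 0}\pi_*\cO_X(ml(K_X+\Delta))\simeq
\bigoplus_{m\geq 0}\pi_{Y*}\cO_Y(ml(K_Y+\Delta_Y)).
$$
The right hand side is finitely generated over $\cO_Z$ because $K_Y+\Delta_Y$
is semi-ample. Over any open subset of $Z$ on which $\cO_Z(H)$ is trivial, the
left hand side is isomorphic to a Veronese subalgebra of $R(X/Z,K_X+B)$. The
theorem now follows from Remark \ref{rem-easy}.
\end{proof}

Finally, we recover the semi-ampleness theorem which is an input of the proof
in \cite{fujino-fg}.

\begin{cor}[{cf.~\cite[Theorem 1.5]{fukuda}}]\label{final}
Let $(X,\Delta)$ be a projective lc fourfold. If $L=K_X+\Delta$ is nef and
$\kappa(X,L)\geq 1$, then $L$ is semi-ample.
\end{cor}

\begin{proof}
Take $g:X'\to X$ as in \eqref{eq-res}, a semi-ample model $(Y,\Delta_Y)$ of
$(X',\Delta')$, and a common resolution $p:U\to X'$, $q:U\to Y$. Then
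$$
D=p^*g^*L-q^*(K_Y+\Delta_Y)=E-p^*E',
$$
where $E$ is effective and $q$-exceptional. The divisor $-D$ is nef over $X$
and $g_*p_*D\geq 0$, so $D\geq 0$ by the negativity lemma. The divisor $D$ is
nef over $Y$ and $q_*D\leq 0$, so $D\leq 0$. Hence $D=0$, and $L$ is
semi-ample.
\end{proof}

\begin{rem}
The appeal to the abundance theorem for threefolds is in the nature of the
problem. By \cite[Theorem 1.1]{fg-ring}, Theorem \ref{main2} in turn implies
that every projective $\Q$-factorial dlt threefold with pseudo-effective log
canonical divisor has a good minimal model.
\end{rem}

\begin{thebibliography}{BCHM}

\bibitem[B1]{birkar}
C.~Birkar, On existence of log minimal models,
Compos. Math. \textbf{146} (2010), 919--928.

\bibitem[B2]{birkar-flip}
C.~Birkar, Existence of log canonical flips and a special LMMP,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem[BCHM]{bchm}
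C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[F1]{fujino-slc}
O.~Fujino, Abundance theorem for semi log canonical threefolds,
Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem[F2]{fujino-st}
O.~Fujino, Special termination and reduction to pl flips,
in \emph{Flips for $3$-folds and $4$-folds}, Oxford Univ. Press, 2007, 63--75.

\bibitem[F3]{fujino-fg}
O.~Fujino, Finite generation of the log canonical ring in dimension four,
Kyoto J. Math. \textbf{50} (2010), 671--684.

\bibitem[F4]{fujino-bpf}
O.~Fujino, Basepoint-free theorems: saturation, b-divisors, and canonical
bundle formula, Algebra Number Theory \textbf{6} (2012), 797--823.

\bibitem[FG1]{fg-rep}
O.~Fujino, Y.~Gongyo, Log pluricanonical representations and the abundance
conjecture, Compos. Math. \textbf{150} (2014), 593--620.

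\bibitem[FG2]{fg-ring}
O.~Fujino, Y.~Gongyo, On log canonical rings,
Adv. Stud. Pure Math. \textbf{74} (2017), 159--169.

\bibitem[Fk]{fukuda}
S.~Fukuda, On numerically effective log canonical divisors,
Int. J. Math. Math. Sci. \textbf{30} (2002), 521--531.

\bibitem[GM]{gm}
Y.~Gongyo, S.~Matsumura, Versions of injectivity and extension theorems,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 479--502.

\bibitem[HM]{hm}
C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, Extension theorems and the
existence of flips, in \emph{Flips for $3$-folds and $4$-folds},
Oxford Univ. Press, 2007, 76--110.

\bibitem[HX]{hx}
C.~D.~Hacon, C.~Xu, On finiteness of B-representations and semi-log canonical
abundance, Adv. Stud. Pure Math. \textbf{70} (2016), 361--377.

\bibitem[HJL]{hjl}
Z.~Hu, Y.~Ji, K.~Liu, Log abundance via pluricanonical nonvanishing,
preprint (2026), arXiv:2612.25116.

\bibitem[Ka]{kawamata}
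Y.~Kawamata, Pluricanonical systems on minimal algebraic varieties,
Invent. Math. \textbf{79} (1985), 567--588.

\bibitem[KMM]{kmm}
Y.~Kawamata, K.~Matsuda, K.~Matsuki, Introduction to the minimal model problem,
Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[KeMM]{kemm}
S.~Keel, K.~Matsuki, J.~M\textsuperscript{c}Kernan, Log abundance theorem for
threefolds, Duke Math. J. \textbf{75} (1994), 99--119; Corrections,
Duke Math. J. \textbf{122} (2004), 625--630.

\bibitem[Ko1]{kollar-shaf}
J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms},
Princeton Univ. Press, 1995.

\bibitem[Ko2]{kollar-sing}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[K+]{fafa}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211}, 1992.

\bibitem[KM]{km}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
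Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[L]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[O]{openai}
OpenAI, Log abundance in characteristic zero, preprint, 24 September 2026.

\bibitem[S]{shokurov}
V.~V.~Shokurov, Prelimiting flips,
Tr. Mat. Inst. Steklova \textbf{240} (2003), 82--219.

\end{thebibliography}

\end{document}
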